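\documentclass[onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\newtheorem{result}{Result}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Einstein's vierbein field theory beyond the weak field limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the torsion vector vanishes, Einstein's 1928 vierbein action gives the vacuum equation of General Relativity to first order. Here this statement is examined without approximation. Every analytic, algebraically special vacuum spacetime is shown to carry, near each point of an open dense set, a vierbein whose torsion has neither a vector nor an axial part. This vierbein exactly solves both of Einstein's theories, and New General Relativity for all values of the couplings. It also removes the spin connection from the Dirac equation. For the Kerr--Newman metric it is given in closed form, regular across the horizon apart from one singular half-axis. In the other direction, a generic vacuum metric is proved not to be a pure gravitational field of Einstein's theory in any vierbein, even locally. The obstruction is a polynomial in the Weyl tensor and its first eight covariant derivatives.
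\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to find out how much of General Relativity (GR) survives in Einstein's 1928 vierbein field theory when no weak field approximation is made, and what the answer means for the Dirac equation.

Einstein proposed two Lagrangian densities, both quadratic in the torsion \cite{Einstein}. He took the trace $\varphi_\mu$ of the torsion to be the electromagnetic potential, and he called a solution with $\varphi_\mu=0$ a {\it pure gravitational field}. To first order, such a field obeys $R_{\mu\nu}=0$. The review by Yepez \cite{Yepez} works out this limit for both densities and goes on to the Dirac equation in curved space. The exact equations proved less tractable. By August 1928 Einstein was telling M\"untz that there appeared to be no centrally symmetric electrostatic solution \cite{Muntz}, and he soon turned to other field equations. His two densities live on as members of the quadratic family now called New General Relativity \cite{HS}.

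The first-order agreement suggests that every vacuum spacetime is a pure gravitational field in a suitable vierbein. This turns out to be true for a large class of spacetimes and false for a generic one. Call a vierbein {\it neutral} if the vector and axial parts of its torsion both vanish. I prove the following.
\begin{enumerate}
\item Every analytic, algebraically special vacuum spacetime has a neutral vierbein near each point of an open dense set. It is an exact pure gravitational field of both of Einstein's densities, and it solves every quadratic theory at once (Results \ref{r:action} and \ref{r:exist}).
\item The Kerr--Newman metric has an elementary, stationary, axisymmetric neutral vierbein (Result \ref{r:kerr}).
\item A generic vacuum metric is not a pure gravitational field of either density, on any open set and in any vierbein (Result \ref{r:generic}).
\item In the spacetimes of items 1 and 2 a local Lorentz transformation removes the spin connection from the Dirac equation. In a generic vacuum spacetime none does (Result \ref{r:dirac}).
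\end{enumerate}

\subsection{Comparison with earlier work}

A solution of GR is usually carried over to a modified vierbein theory by finding a frame in which the modification is invisible. For the one-parameter theory of Hayashi and Shirafuji it is enough to remove the axial torsion \cite{HS}, and the Kerr and Kerr--Newman metrics are known solutions of that theory \cite{Toma}. For $f(T)$ gravity it is enough to make one scalar constant. This was done for Kerr by Bejarano, Ferraro and Guzm\'an \cite{BFG}, for Kerr--Schild metrics by Fr\"ob \cite{Frob}, and recently for regular Kerr--AdS exteriors by Ahmad \cite{Ahmad}. Result \ref{r:action} is a direct extension of their argument.

Einstein's densities lie outside both classes, because they also change the coefficient of the squared torsion vector. For such couplings the static, spherically symmetric solutions are known in closed form, and their metric is in general not Schwarzschild's \cite{GSV,Vandeev}. Searches for black holes among spherically symmetric vierbeins have been discouraging \cite{Lopez}. I know of no earlier Kerr solution for generic couplings.

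The difficulty is that neutrality imposes eight equations on the six parameters of a local Lorentz transformation. Nester's gauge \cite{Nester} asks only that the two torsion vectors be closed one-forms, and Dimakis and M\"uller-Hoissen related its three-dimensional version to the Dirac equation \cite{DMH}. I borrow the idea of turning a frame condition into a spinor equation. What is new here is the solution of the overdetermined problem for algebraically special metrics, and the proof that it has no solution generically.

\section{Mathematical framework}

\subsection{Vierbein field and torsion}

The signature is $(+,-,-,-)$, all fields are smooth, and $\nabla$ is the Levi-Civita derivative. Write
\begin{equation}
e^a={e_\mu}^a dx^\mu,\qquad e_a=\eta_{ab}e^b,\qquad E_a={e^\mu}_a\partial_\mu,\qquad \vol=h\,d^4x,
\end{equation}
where $h=\det{e_\mu}^a$. The torsion is defined by $de^a=\frac12{T^a}_{bc}\,e^b\wedge e^c$. Its vector part $v$ and axial part $s$ are
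\begin{equation}
v_b={T^a}_{ba}=\nabla_\mu{e^\mu}_b,\qquad s=*C,\qquad C=e^a\wedge de_a .
\end{equation}
Einstein's quantities are $\Lambda^\nu_{\alpha\beta}=-\frac12{T^\nu}_{\alpha\beta}$ and $\varphi_\mu=-\frac12v_\mu$. A vierbein is neutral when $v=s=0$.

Put $I_1=T_{abc}T^{abc}$ and $I_2=T_{abc}T^{bac}$. Since $C_{abc}=T_{abc}+T_{bca}+T_{cab}$, we have
\begin{equation}\label{s2}
s^2=-\tfrac16C_{abc}C^{abc}=I_2-\tfrac12I_1 .
\end{equation}
We also need the standard identity \cite{GSV}
\begin{equation}\label{RT}
R=-\mathbb T-2\nabla_\mu v^\mu,\qquad \mathbb T\equiv\tfrac14I_1+\tfrac12I_2-v^2,
\end{equation}
and the pseudoscalar $\mathbb P$ defined by $dC=de^a\wedge de_a=\mathbb P\,\vol$. Every quadratic invariant of the torsion is a linear combination of $\mathbb T$, $\mathbb P$, $v^2$, $s^2$ and $v\cdot s$.

\subsection{Spin connection}

The derivative of a Dirac spinor is ${\cal D}_\mu=\partial_\mu+\frac14\omega_{\mu bc}\gamma^b\gamma^c$.\footnote{The last step of the derivation in \cite{Yepez} discards the affine connection inside $\omega_{\mu bc}$. That is not allowed in general, and the full spin connection is kept here.} Let $\omega_{abc}={e^\mu}_a\omega_{\mu bc}$. Then ${\omega^a}_{ac}=v_c$, and $de^a=-{\omega^a}_b\wedge e^b$ gives $C_{abc}=6\,\omega_{[abc]}$. With
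\[
\gamma^a\gamma^{[b}\gamma^{c]}=\gamma^{abc}+\eta^{ab}\gamma^c-\eta^{ac}\gamma^b,
\]
where $\gamma^{abc}$ is the antisymmetrized product, we recover the known formula \cite{HS,Redkov}
\begin{equation}\label{dirac}
\gamma^a{e^\mu}_a{\cal D}_\mu=\gamma^aE_a+\tfrac12v_a\gamma^a+\tfrac1{24}C_{abc}\gamma^{abc}.
\end{equation}
The eight matrices $\gamma^a$ and $\gamma^{abc}$ are linearly independent. So a vierbein is neutral exactly when every spinor with constant components solves the massless Dirac equation.

\subsection{Spin frames}

Locally, a vierbein is equivalent to a spin frame $(o,\iota)$ with $o_A\iota^A=1$, up to overall sign. The spinors with constant components are spanned by $o$, $\iota$ and their conjugates. Therefore {\it the vierbein is neutral if and only if $o$ and $\iota$ both solve the Weyl equation} $\nabla_{AA'}\psi^A=0$.

I use the Newman--Penrose notation \cite{NP}. The null tetrad is $(l,m,\bar m,n)$, the derivatives along it are $(D,\delta,\bar\delta,D')$, and the dual one-forms are $(\vartheta^1,\vartheta^2,\vartheta^3,\vartheta^4)$. Write
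\begin{equation}\label{conn}
\nabla o=\Gamma_1\,o-\Gamma_0\,\iota,\qquad \nabla\iota=\Gamma_2\,o-\Gamma_1\,\iota .
\end{equation}
The components of the one-forms $\Gamma_0$, $\Gamma_1$, $\Gamma_2$ are $(\kappa,\sigma,\rho,\tau)$, $(\epsilon,\beta,\alpha,\gamma)$ and $(\pi,\mu,\lambda,\nu)$, respectively. For $\psi=x\,o+y\,\iota$ the Weyl equation reads
\begin{subequations}\label{weyl}
\begin{align}
(D+\epsilon-\rho)x+(\bar\delta+\pi-\alpha)y&=0,\\
(\delta+\beta-\tau)x+(D'+\mu-\gamma)y&=0 .
\end{align}
\end{subequations}

The rays of $l$ are geodesic and shear-free when $\kappa=\sigma=0$. Equivalently, the complex plane field spanned by $l$ and $m$ is involutive. The Goldberg--Sachs theorem \cite{NP,Exact} says that in vacuum this condition implies $\Psi_0=\Psi_1=0$, which is the definition of an algebraically special spacetime, and that the converse holds where the Weyl tensor is nonzero.

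For a neutral spin frame $(\hat o,\hat\iota)$, define a trace-free endomorphism $A_\mu$ of spin space by
\begin{equation}\label{defA}
\nabla_\mu\hat o=A_\mu\hat o,\qquad \nabla_\mu\hat\iota=A_\mu\hat\iota .
\end{equation}
Write its components $A_{\mu\,BC}$ as $A_{ABCA'}$, with $\mu=AA'$. The Weyl equation says that $A_{ABCA'}$ is totally symmetric in $ABC$. This spinor carries the 16 real components of the torsion that remain.

\section{Einstein's action}

\subsection{The two Lagrangian densities}

By (\ref{s2}) and (\ref{RT}), Einstein's densities are
\begin{subequations}
\begin{align}
h\,g^{\mu\nu}\Lambda^\alpha_{\mu\beta}\Lambda^\beta_{\nu\alpha}
&=\frac h4I_2=\frac h4\left(\mathbb T+v^2+\tfrac12s^2\right),\\
h\,g_{\mu\nu}g^{\alpha\sigma}g^{\beta\tau}\Lambda^\mu_{\alpha\beta}\Lambda^\nu_{\sigma\tau}
&=\frac h4I_1=\frac h2\left(\mathbb T+v^2-\tfrac12s^2\right).
\end{align}
\end{subequations}
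Up to normalization, they are the cases $c_1=1$, $c_2=\pm\frac12$ of the New General Relativity density
\begin{equation}\label{L}
{\cal L}=h\left(\mathbb T+c_1v^2+c_2s^2\right).
\end{equation}
The one-parameter theory is the case $c_1=0$. For any couplings, I call a solution with $v=0$ a pure gravitational field.

\subsection{Field equation for a neutral vierbein}

It costs nothing to treat the wider class of densities \cite{BBK}
\begin{equation}\label{LF}
{\cal L}=h\,{\cal F}\left(\mathbb T,\ \mathbb P,\ \nabla_\mu v^\mu,\ v^2,\ s^2,\ v\cdot s\right),
\end{equation}
where ${\cal F}$ is smooth near the origin and ${\cal F}(0)=0$. Denote the arguments by $X_1,\dots,X_6$. For a neutral vierbein with $R=0$ all six vanish, the first by (\ref{RT}). Hence, for an arbitrary variation of the 16 components,
\begin{equation}
\delta{\cal L}=\sum_i\partial_i{\cal F}(0)\,\delta(hX_i).
\end{equation}
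The last three terms vanish because they are quadratic in $v$ and $s$. The second and third are total derivatives. By (\ref{RT}), for variations of compact support,
\begin{equation}
\delta\!\int{\cal L}\,d^4x=-\partial_1{\cal F}(0)\,\delta\!\int hR\,d^4x
=\partial_1{\cal F}(0)\int h\,G^{\mu\nu}\delta g_{\mu\nu}\,d^4x .
\end{equation}

\begin{result}\label{r:action}
A neutral vierbein with a Ricci-flat metric is an exact pure gravitational field of every density (\ref{LF}), including (\ref{L}) and both of Einstein's. If $\partial_1{\cal F}(0)=1$ and a Maxwell field is coupled to the metric in the usual way, a neutral vierbein of an Einstein--Maxwell solution solves the coupled equations.
\end{result}

At first order around flat space, $v=s=0$ are Maxwell equations for the antisymmetric part of the vierbein fluctuation. Their current is built from the metric fluctuation, and by (\ref{RT}) it is conserved when $R=0$. So they can always be solved locally, and the weak field limit gives no hint of an obstruction. We now turn to the exact problem.

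\section{Algebraically special spacetimes}\label{sec:special}

Suppose first that
\begin{equation}\label{H1}
\Phi_{00}=\Phi_{01}=\Phi_{02}=R=0 .
\end{equation}
With $\vartheta^{ij}=\vartheta^i\wedge\vartheta^j$, the Ricci identities for $\Gamma_0$ are then
\begin{equation}\label{struct}
d\Gamma_0-2\,\Gamma_1\wedge\Gamma_0=\Psi_0\,\vartheta^{12}+\Psi_1(\vartheta^{14}-\vartheta^{23})+\Psi_2\,\vartheta^{34}.
\end{equation}
Suppose also that
\begin{equation}\label{H2}
\kappa=\sigma=\Psi_0=\Psi_1=0 .
\end{equation}
An algebraically special vacuum spacetime has such a spin frame near each point of an open dense set. Until Section \ref{sec:smooth}, the metric and the spin frame are taken to be real analytic. We may then complexify the coordinates and use the Frobenius theorem for complex forms and vector fields.

\subsection{Scale of the principal spinor}

Under $o\to co$, $\iota\to\iota/c$ we have $\Gamma_0\to c^2\Gamma_0$ and $\Gamma_1\to\Gamma_1+d\ln c$. Since $\Gamma_0=\rho\,\vartheta^3+\tau\,\vartheta^4$, equation (\ref{struct}) gives $\Gamma_0\wedge d\Gamma_0=0$. Near a point where $\Gamma_0\ne0$ we can therefore choose $c$ so that $\Gamma_0$ is exact. This is the normalization used by Debney, Kerr and Schild \cite{DKS}. Equation (\ref{struct}) becomes $-2\,\Gamma_1\wedge\Gamma_0=\Psi_2\vartheta^{34}$, and comparing components we obtain
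\begin{equation}\label{gauge}
\Gamma_0=d\zeta,\qquad \epsilon=\beta=0,\qquad \Psi_2=2(\rho\gamma-\tau\alpha).
\end{equation}

If instead $\Gamma_0$ vanishes on an open set, then $\Psi_2=0$ by (\ref{struct}). The Ricci identity $d\Gamma_1(l,m)=\Psi_1=0$ lets us solve $D\ln c=-\epsilon$ and $\delta\ln c=-\beta$. So (\ref{gauge}) holds here too, with $\zeta=0$. The two cases together cover an open dense set.

\subsection{First solution of the Weyl equation}

We look for a solution $\hat\iota=\iota+fo$. By (\ref{weyl}) and (\ref{gauge}), $f$ must satisfy
\begin{equation}\label{feq}
Df=\rho f+U,\qquad \delta f=\tau f+V,\qquad\text{where}\quad U\equiv\alpha-\pi,\quad V\equiv\gamma-\mu .
\end{equation}
The commutator is $D\delta-\delta D=(\bar\pi-\bar\alpha)D+\bar\rho\,\delta$. Hence (\ref{feq}) is completely integrable provided that
\begin{subequations}\label{int}
\begin{align}
D\tau-\delta\rho&=(\bar\pi-\bar\alpha)\rho+\bar\rho\tau,\label{int1}\\
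DV-\delta U&=(\bar\pi-\bar\alpha)U+\bar\rho V-\tau U+\rho V.\label{int2}
\end{align}
\end{subequations}
Under our assumptions, Eqs.~(4.2c,k,f,h,l) of \cite{NP} reduce to
\begin{subequations}\label{np}
\begin{align}
D\tau&=(\tau+\bar\pi)\rho,\\
\delta\rho&=\rho\bar\alpha+(\rho-\bar\rho)\tau,\\
D\gamma&=(\tau+\bar\pi)\alpha+\tau\pi+\Psi_2+\Phi_{11},\\
D\mu-\delta\pi&=\bar\rho\mu+(\bar\pi-\bar\alpha)\pi+\Psi_2,\\
\delta\alpha&=\mu\rho+\alpha\bar\alpha+(\rho-\bar\rho)\gamma-\Psi_2+\Phi_{11}.
\end{align}
\end{subequations}
The first line minus the second is (\ref{int1}). The third minus the last two is
\begin{equation}
DV-\delta U=(\bar\pi-\bar\alpha)U+\bar\rho V+\left[\tau(\alpha+\pi)-\rho(\gamma+\mu)+\Psi_2\right].
\end{equation}
With $\Psi_2$ taken from (\ref{gauge}), the bracket equals $-\tau U+\rho V$. This is (\ref{int2}). Thus $f$ exists locally.

\subsection{Second solution of the Weyl equation}

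No further integration is needed. By (\ref{weyl}) and (\ref{gauge}), the two components of $\nabla_{AA'}o^A$ are $(-\rho,-\tau)$. Since $d\zeta=\Gamma_0$, we have $D\zeta=\delta\zeta=0$, $\bar\delta\zeta=\rho$ and $D'\zeta=\tau$. So the components of $\hat\iota^A\nabla_{AA'}\zeta$ are $(\rho,\tau)$. Therefore
\begin{equation}\label{frame}
\hat o=o+\zeta\,\hat\iota,\qquad \hat\iota=\iota+fo
\end{equation}
both solve the Weyl equation, and $\hat o_A\hat\iota^A=1$. The vierbein defined by (\ref{frame}) is neutral.

\subsection{A converse}

Differentiating $o=\hat o-\zeta\hat\iota$ with (\ref{defA}) gives
\begin{equation}\label{Ao}
\nabla o=A\,o-d\zeta\;\hat\iota .
\end{equation}
Comparison with (\ref{conn}) and (\ref{gauge}) shows that $A\,o$ is proportional to $o$. That is,
\begin{equation}\label{double}
A_{ABCA'}\,o^Bo^C=0 .
\end{equation}

Conversely, let a neutral vierbein of a vacuum metric satisfy (\ref{double}) for some nowhere vanishing spinor field $o$. After a constant change of spin frame and a rescaling of $o$, we may write $o=\hat o-\zeta\hat\iota$ locally. In the spin frame $(o,\hat\iota)$, equations (\ref{Ao}) and (\ref{double}) give $\Gamma_0=d\zeta$ and $A\,o=\Gamma_1o$. The vectors $l$ and $m$ have the form $o^A\chi^{A'}$, so (\ref{double}) and the total symmetry of $A$ give $\Gamma_1(l)=\Gamma_1(m)=0$.

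The left side of (\ref{struct}) is now $-2\,\Gamma_1\wedge\Gamma_0$. It vanishes on the pair $(l,m)$, so $\Psi_0=0$. Its wedge square vanishes, so $\Psi_1^2=\Psi_0\Psi_2=0$.

\subsection{Smooth metrics}\label{sec:smooth}

Analyticity entered only through the complex Frobenius theorem. Nirenberg's smooth version \cite{Nirenberg} states that an involutive complex distribution ${\cal V}$, for which ${\cal V}+\bar{\cal V}$ has constant rank and is involutive, is locally spanned by coordinate fields $\partial/\partial x^j$ and $\partial/\partial\bar z^k$.

It applies to ${\cal V}=\ker\Gamma_0$. Where $\rho\ne0$, the sum ${\cal V}+\bar{\cal V}$ is the whole tangent space, and where $\rho\equiv0$, $\tau\ne0$, we have ${\cal V}=\bar{\cal V}$. If the rays are twist-free it also applies to the span of $l$ and $m$, because $l^\perp$ is then involutive. The equations for $c$ and $f$ are then solved by integrating in $x$ and inverting $\partial/\partial\bar z$.

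If the rays twist, so that $\rho\neq0$, but the spacetime is vacuum with $\Psi_2=0$, take $f=-\alpha/\rho$. Replacing $\iota$ by $\iota+fo$ changes $\Gamma_1$ to $\Gamma_1+f\Gamma_0$, which is zero by (\ref{gauge}). In the new frame Eqs.~(4.2d,l) of \cite{NP} give $\rho\pi=\rho\mu=0$. Hence $U=V=0$, and $\iota+fo$ solves the Weyl equation.

We have proved the following.

\begin{result}\label{r:exist}
An analytic spacetime with an analytic spin frame satisfying (\ref{H1}) and (\ref{H2}) has a neutral vierbein near each point of an open dense set. An analytic vacuum spacetime is algebraically special if and only if, near each point of an open dense set, it has a neutral vierbein satisfying (\ref{double}) for some $o\ne0$. Smoothness suffices in place of analyticity if the rays are twist-free, or if the spacetime is vacuum of type III or N.
\end{result}

So the Schwarzschild, Kerr, Taub--NUT and C-metrics, and all Robinson--Trautman and Kundt vacua, are locally exact pure gravitational fields of Einstein's theory.

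\section{The Kerr--Newman vierbein}

\subsection{Closed form}

Put $z=r-ia\cos\theta$, $\Sigma=z\bar z$ and $\Delta=r^2-2Mr+a^2+Q^2$. In outgoing Kerr coordinates $(u,r,\theta,\phi)$, the Kinnersley tetrad is
\begin{equation}
l=\partial_r,\qquad
n=\frac{(r^2+a^2)\partial_u-\frac12\Delta\,\partial_r+a\,\partial_\phi}{\Sigma},\qquad
m=\frac{ia\sin\theta\,\partial_u+\partial_\theta+i\csc\theta\,\partial_\phi}{\sqrt2\,\bar z}.
\end{equation}
The spin coefficients that enter (\ref{weyl}) are \cite{Chandra}
\begin{equation}
\epsilon=0,\quad \rho=-\frac1z,\quad \beta=\frac{\cot\theta}{2\sqrt2\,\bar z},\quad
\tau=-\frac{ia\sin\theta}{\sqrt2\,\Sigma},\quad \pi-\alpha=\bar\beta,\quad \gamma-\mu=\frac{r-M}{2\Sigma}.
\end{equation}
Note that $D(1/z)=\rho/z$ and $\delta(1/z)=\tau/z$. Following Chandrasekhar, put $x=X/(\sqrt2z)$. For $X=X(r,\theta,\phi)$ and $y=y(\theta,\phi)$, equations (\ref{weyl}) become
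\begin{equation}\label{sep}
\partial_rX+L_-y=0,\qquad L_+X=(r-M-2a\,\partial_\phi)\,y,\qquad
L_\pm\equiv\partial_\theta\pm i\csc\theta\,\partial_\phi+\tfrac12\cot\theta .
\end{equation}
Abbreviate ${\sf c}=\cos\frac\theta2$ and ${\sf s}=\sin\frac\theta2$. Direct differentiation gives
\begin{align*}
L_-({\sf s}\,e^{i\phi/2})&={\sf c}\,e^{i\phi/2},&
L_+({\sf c}\,e^{i\phi/2})&=-{\sf s}\,e^{i\phi/2},&
L_+({\sf c}^{-1}e^{i\phi/2})&=0,\\
L_-({\sf c}\,e^{-i\phi/2})&=-{\sf s}\,e^{-i\phi/2},&
L_+({\sf s}\,e^{-i\phi/2})&={\sf c}\,e^{-i\phi/2}.
\end{align*}
It follows that (\ref{sep}) is satisfied by each of
\begin{subequations}\label{KN}
\begin{align}
\hat o&=e^{i\phi/2}\left[\frac{(r-M-ia)\,{\sf c}+M/{\sf c}}{z}\;o-\sqrt2\,{\sf s}\;\iota\right],\\
\hat\iota&=e^{-i\phi/2}\left[\frac{(r-M+ia)\,{\sf s}}{\sqrt2\,z}\;o+{\sf c}\;\iota\right].
\end{align}
\end{subequations}
Their inner product is
\begin{equation}
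\hat o_A\hat\iota^A=\frac{(r-M-ia)\,{\sf c}^2+M+(r-M+ia)\,{\sf s}^2}{z}=1 .
\end{equation}

Both brackets are periodic in $\phi$ and both prefactors change sign together, so the vierbein is single valued. At $\theta=0$ the vector $e^{i\phi}m$ is regular. So is the spin frame $(e^{i\phi/2}o,\,e^{-i\phi/2}\iota)$, and the components of (\ref{KN}) in it are regular because ${\sf c}$ and ${\sf s}\,e^{\pm i\phi}$ are. Nothing is singular at $\Delta=0$, and with the time orientation reversed the same chart covers the future horizon. The vierbein is independent of $u$, and a shift of $\phi$ acts on it as a constant rotation.

\begin{result}\label{r:kerr}
The spin frame (\ref{KN}) defines a stationary, axisymmetric, neutral vierbein for the Kerr--Newman metric. It is analytic wherever $\Sigma\ne0$ and $\theta\neq\pi$, horizons included, and all its quadratic torsion invariants vanish. For $Q=0$ it is an exact pure gravitational field of every theory (\ref{LF}).
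\end{result}

\subsection{The string}

The term $M/{\sf c}$ is singular on a half-axis, like the potential of a Dirac monopole. It cannot be traded for a regular stationary vierbein with the usual falloff.

To see this, use the Kerr--Schild form $g=\eta-2H\,l\otimes l$, where $H=(Mr-\frac12Q^2)/\Sigma$. In Cartesian coordinates the vierbein $E_a=\partial_a+Hl_a\,l$ has $h=1$, and $l_a$ is constant along the rays. So
\begin{equation}
v_a=l_a\,\Sigma^{-1}\partial_r(\Sigma H)=Ml_a/\Sigma,
\end{equation}
and the flux of $v$ through a large sphere is $4\pi M$. Now apply a time-independent Lorentz transformation $\exp\lambda$, smooth for large $r$, with $\lambda=O(1/r)$ and $\partial\lambda=O(1/r^2)$. It adds $\partial_j\lambda^{ji}+O(1/r^3)$ to $v^i$. The first term is a curl and has no flux. Thus no such vierbein has $v=0$ unless $M=0$.

\section{Generic vacuum spacetimes}

A pure gravitational field need not be neutral, since Einstein's condition leaves $s$ free. We dispose of that case first.

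\subsection{Nonvanishing axial torsion}\label{sec:axial}

We have $C=*s$ and $C\wedge s=-s^2\vol$. The variation of $C$ is
\[
\delta C=2\,\delta e^a\wedge de_a+d(\delta e^a\wedge e_a),
\]
and it contributes $2\,\delta C\wedge s$ to the variation of $C\wedge s$. At fixed $C$ the density $hs^\mu$ is fixed, so the change of metric contributes $\delta e^a\wedge(-2s_aC+s^2\,{*e_a})$. After an integration by parts,
\begin{equation}
\delta\!\int C\wedge s=\int\delta e^a\wedge{\cal E}_a,\qquad
{\cal E}_a=4\,de_a\wedge s-2\,e_a\wedge ds-2s_aC+s^2\,{*e_a}.
\end{equation}
So the exact equation of a pure gravitational field of (\ref{L}) is
\begin{equation}\label{pure}
2\,G_{ab}\,{*e^b}=c_2\,{\cal E}_a .
\end{equation}

Let $c_2\ne0$ and let the metric be Ricci-flat, so that ${\cal E}_a=0$. Work on an open set where $s\ne0$. From $e^a\wedge{\cal E}_a=-2s^2\vol$ we see that $s$ is null. Then ${\cal E}_a\wedge s=0$ gives $s\wedge ds=0$. Hence locally $s=\Omega^2du$ with $\Omega>0$. Let $k$ be the null geodesic vector field dual to $du$, with frame components $k^a$. The equation ${\cal E}_a=0$ becomes
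\begin{equation}\label{star}
d(\Omega\,e_a)\wedge du=\tfrac12\,\Omega^3k_a\,{*du}.
\end{equation}
Use a dot for the derivative of a scalar along $k$, and put $\Theta=\nabla_\mu k^\mu$ and $q=\dot\Omega/\Omega$. The exterior derivative of (\ref{star}), and its contraction with $k$, give
\begin{subequations}
\begin{align}
\dot k_a&=-(3q+\Theta)\,k_a,\label{ax1}\\
i_k\,de^a+q\,e^a-k^a\,d\ln\Omega&=w^a\,du,\label{ax2}
\end{align}
\end{subequations}
for some functions $w^a$. Evaluate (\ref{ax2}) on $E_a$ and sum. Since $v=0$, this gives $w^ak_a=3q$. Multiplying (\ref{ax2}) by $k_a$ then gives $k_a\,i_kde^a=2q\,du$. But $k_ae^a=du$ is closed, so $\dot k_ae^a+k_a\,i_kde^a=0$. Therefore $\dot k_a=-2qk_a$, and comparison with (\ref{ax1}) yields
\begin{equation}
q=-\Theta,\qquad \dot k_a=2\Theta k_a .
\end{equation}

Define ${K^a}_b=E_b(k^a)$. Since $v=0$, we have $\Theta=\tr K$. By (\ref{ax2}),
\[
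e^b([k,E_a])=-{K^b}_a+q\,\delta^b_a-k^bE_a(\ln\Omega)-w^bk_a .
\]
Using this and $k_a{K^a}_b=0$, we find
\begin{equation}\label{thetadot}
\dot\Theta=E_a(\dot k^a)+[k,E_a]k^a=(2\dot\Theta+2\Theta^2)+(\Theta^2-\tr K^2).
\end{equation}
The matrix $K$ takes values in $k^\perp$ and satisfies $Kk=2\Theta k$. So $\tr K^2=4\Theta^2+\tr S^2$, where $S$ is the map it induces on the plane $k^\perp/k$.

Multiplying (\ref{star}) by $k^a$ gives $k^ade_a\wedge du=0$, and hence $dk_a\wedge e^a\wedge du=0$. This says that $S$ is symmetric for the definite metric of that plane, so $\tr S^2\ge0$. We can now set (\ref{thetadot}) beside the vacuum Raychaudhuri equation:
\begin{equation}
\dot\Theta=\Theta^2+\tr S^2\ \ge\ 0,\qquad \dot\Theta=-\tfrac12\Theta^2-2|\sigma|^2\ \le\ 0 .
\end{equation}
The expansion $\Theta$ and the shear $\sigma$ must both vanish. By the Goldberg--Sachs theorem, {\it a Ricci-flat pure gravitational field is algebraically special wherever $s\ne0$.}

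\subsection{Two constraints on a neutral vierbein}

Now let the vierbein be neutral and the metric Ricci-flat. By (\ref{defA}), the curvature acting on unprimed spinors is
\begin{equation}\label{F}
F_{\mu\nu}=\nabla_\mu A_\nu-\nabla_\nu A_\mu-[A_\mu,A_\nu].
\end{equation}
In vacuum it equals $\Psi_{ABCD}\epsilon_{D'A'}$ up to sign, where $\mu=DD'$ and $\nu=AA'$, and it obeys $\nabla^\mu F_{\mu\nu}=0$.

Since $R=0$, a solution of the Weyl equation satisfies $\nabla^\mu\nabla_\mu\psi=0$. Applied to $\hat o$ and $\hat\iota$, this gives $\nabla^\mu A_\mu+A^\mu A_\mu=0$. The first term is trace-free. The second is a multiple of the identity, being a combination of squares of trace-free $2\times2$ matrices. So they vanish separately:
\begin{equation}\label{Q1}
\nabla^\mu A_\mu=0,\qquad Q_1\equiv\tr(A^\mu A_\mu)=0 .
\end{equation}
The divergence of (\ref{F}), together with $\nabla^\mu\nabla_\nu A_\mu=[F_{\mu\nu},A^\mu]$, gives
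\begin{equation}
\nabla^\mu\nabla_\mu A_\nu=\bigl[A^\mu,\ \nabla_\nu A_\mu+[A_\mu,A_\nu]\bigr].
\end{equation}
Thus $\frac12\nabla^\mu\nabla_\mu Q_1=0$ is a second constraint, which contains only first derivatives of $A$:
\begin{equation}\label{Q2}
Q_2\equiv\tr(B^{\mu\nu}B_{\mu\nu})-\tfrac54\tr\bigl([A^\mu,A^\nu][A_\mu,A_\nu]\bigr)=0,\qquad
B_{\mu\nu}\equiv\nabla_\mu A_\nu+\tfrac12[A_\mu,A_\nu].
\end{equation}

\subsection{Counting derivatives}

Fix a point and any spin frame there. Let $a_n$ be the array of components of the $n$th covariant derivative of $A$. The tuple $(a_0,\dots,a_9)$ satisfies a fixed system of real polynomial equations. It consists of the following relations and those of their covariant derivatives that involve at most nine derivatives of $A$:
\begin{enumerate}
\item[(a)] the total symmetry of $A_{ABCA'}$;
\item[(b)] $\nabla^\mu A_\mu=0$, and the vanishing of the part of (\ref{F}) that is symmetric in the primed indices;
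\item[(c)] the Ricci identities for $A$ and its derivatives, with the curvature expressed by (\ref{F}) and its conjugate;
\item[(d)] $Q_1=Q_2=0$.
\end{enumerate}
Once $a_0,\dots,a_{n-1}$ are given, with $n\geq1$, the relations of order $n$ are affine in $a_n$. The only exception is $Q_2$ at $n=1$, which we do not use at that order. Let $Y$ be the difference of two admissible values of $a_n$. We bound the dimension of the space in which $Y$ lies.

By (c), $Y$ is symmetric in its $n$ derivative indices. Let $DD'$ be one of them. The part of $Y$ antisymmetric in $D$ and $A$ has a piece antisymmetric in $D'A'$, which is a divergence, and a piece symmetric in $D'A'$, which is part of a curl. Both vanish by (b). With (a), it follows that $Y$ is symmetric in all its $n+3$ unprimed indices. It is then symmetric in the $n$ primed derivative indices as well, while $A'$ remains free. So $Y$ lies in a space ${\cal Y}_n$ with
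\begin{equation}
\dim_{\mathbb C}{\cal Y}_n=2(n+4)(n+1).
\end{equation}

The dual of ${\cal Y}_n$ consists of pairs $P^{A'}(\xi,\eta)$ of polynomials of bidegree $(n+3,n)$ in auxiliary spinors $\xi_A$ and $\eta_{A'}$. Define
\begin{equation}
{\bf a}^{A'}=A^{ABCA'}\xi_A\xi_B\xi_C,\qquad
{\bf b}^{A'}=B^{DD'ABCA'}\xi_A\xi_B\xi_C\xi_D\,\eta_{D'},\qquad
N={\bf a}_{A'}{\bf b}^{A'}.
\end{equation}
The $n$th derivative of $Q_1$ says that $Y$ annihilates $p_1{\bf a}$ for every polynomial $p_1$ of bidegree $(n,n)$. For $n\ge2$, the $(n-1)$th derivative of $Q_2$ says that $Y$ annihilates $p_2{\bf b}$ for every $p_2$ of bidegree $(n-1,n-1)$.

By the rank of $A$ I mean the dimension of the span of the primed spinors ${\bf a}(\xi)$. The following three cases cover an open dense subset of the spacetime.

\medskip\noindent{\it Case 1: $N$ is a nonzero polynomial.}
If $p_1{\bf a}+p_2{\bf b}=0$, then contraction with ${\bf a}$ and with ${\bf b}$ gives $p_2N=p_1N=0$, so $p_1=p_2=0$. The conditions on $Y$ are therefore independent. For $n\ge2$ they leave a space of dimension
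\begin{equation}
2(n+4)(n+1)-(n+1)^2-n^2=8n+7 .
\end{equation}
For $n=1$, the first set of conditions alone leaves $20-4=16$ dimensions.

\medskip\noindent{\it Case 2: $N$ vanishes on an open set, and $A$ has rank two.}
The coefficients of $N$ form a spinor field, so we may add $N=0$ and its covariant derivatives to our system. For $n\ge1$, the $(n-1)$th derivative says that $Y$ gives zero when its free index is contracted with ${\bf a}(\xi)$ and four unprimed indices are contracted with $\xi$. This holds for every $\xi$.

Choose $\xi_1,\xi_2$ so that ${\bf a}(\xi_1)$ and ${\bf a}(\xi_2)$ are independent. Then $Y$ is determined by its two contractions $Y_i$ with ${\bf a}(\xi_i)$. A symmetric spinor that is killed by fourfold contraction with a fixed nonzero spinor has at most four independent components. Allowing for the primed indices, each $Y_i$ has at most $4(n+1)$. So $Y$ lies in a space of dimension at most $8(n+1)$.

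\medskip\noindent{\it Case 3: $A$ has rank at most one on an open set.}
Where $A$ vanishes identically, the metric is flat. Where $A\ne0$, write $A_{ABCA'}=W_{ABC}\chi_{A'}$, and let $Z_1,Z_2$ be vector fields spanning the planes $\{\xi^A\chi^{A'}\}$. Then $A(Z_i)=0$. The vacuum curvature vanishes on these planes, so (\ref{F}) gives $A([Z_1,Z_2])=0$.

On an open set where the planes are involutive, the Goldberg--Sachs theorem applies. Where they are not, $o^A=[Z_1,Z_2]^{AA'}\chi_{A'}$ is nonzero and $W_{ABC}o^A=0$. Then $A_{\mu\,BC}$ is a one-form times $o_Bo_C$, and (\ref{F}) gives $\Psi_{ABCD}o^Bo^C=0$. By continuity, the metric is algebraically special throughout Case 3.

\subsection{The obstruction}

In Cases 1 and 2, each $a_n$ contributes at most $8(n+1)$ complex dimensions. This includes $a_0$, which has eight components. So in each case the admissible tuples form a semialgebraic set of real dimension at most
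\begin{equation}
2\sum_{n=0}^{9}8(n+1)=880 .
\end{equation}

Let $\Psi^{(j)}$ be the $j$th covariant derivative of the Weyl spinor, symmetrized over its unprimed and over its primed indices. The tuples $(\Psi^{(0)},\dots,\Psi^{(8)})$ belong to a vector space ${\cal W}$ of real dimension
\begin{equation}
2\sum_{j=0}^{8}(j+5)(j+1)=930 .
\end{equation}
Every point of ${\cal W}$ is attained by an analytic vacuum metric. Indeed, the $\Psi^{(j)}$ can be prescribed freely in a formal solution of the vacuum equations \cite{Penrose,AT}. Those equations are involutive \cite{Kruglikov}, so by the Cartan--K\"ahler theorem each finite jet of a formal solution is the jet of an analytic one.

By (\ref{F}), $(\Psi^{(0)},\dots,\Psi^{(8)})$ is a polynomial function of $(a_0,\dots,a_9)$. A polynomial map does not raise the dimension of a semialgebraic set, and such a set has the same dimension as its Zariski closure \cite{BCR}. Since $880<930$, there are nonzero real polynomials ${\cal P}_1$ and ${\cal P}_2$ on ${\cal W}$ that vanish in Cases 1 and 2, respectively. In Case 3, and in the situation of Section \ref{sec:axial}, the discriminant of the quartic $\Psi^{(0)}$ vanishes. Put
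\begin{equation}
{\cal P}={\cal P}_1\,{\cal P}_2\,\bigl|\operatorname{disc}\Psi^{(0)}\bigr|^2 .
\end{equation}
It vanishes on a dense subset of the spacetime, and hence everywhere.

\begin{result}\label{r:generic}
There is a nonzero polynomial ${\cal P}$ on ${\cal W}$, independent of the couplings, with the following property. If a Ricci-flat metric has a neutral vierbein, or more generally a vierbein that is a pure gravitational field of (\ref{L}) with $c_2\ne0$, then ${\cal P}=0$ at every point and in every spin frame.
\end{result}

Call a connected analytic vacuum spacetime {\it generic} if ${\cal P}\ne0$ at one point in one frame. This condition holds on an open dense subset of ${\cal W}$ of full measure. By analyticity, ${\cal P}$ cannot then vanish in all frames over any open set. Thus no open piece of a generic vacuum spacetime is a pure gravitational field of either of Einstein's densities.

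\subsection{Two examples}

The word ``generic'' cannot be replaced by ``type I.'' For $i,j=0,1,2$, take
\begin{equation}
e^3=dx^3,\qquad e^i={(\exp x^3J)^i}_j\,dx^j,\qquad
J=\begin{pmatrix}-1/2&\sqrt3/2&0\\-\sqrt3/2&-1/2&0\\0&0&1\end{pmatrix}.
\end{equation}
This is Petrov's homogeneous vacuum solution, which is of type I \cite{Exact}. Here $de^i={J^i}_j\,e^3\wedge e^j$. So $v=(\tr J)\,e^3=0$, and $C=0$ because $J_{ij}$ is symmetric. The vierbein is neutral.

Nor is every pure gravitational field Ricci-flat. Take the wave metric $2\,du\,dw+H(u,x,y)\,du^2-dx^2-dy^2$, with null legs $du$ and $dw+\frac12H\,du$ and with $e^1+ie^2=\exp(i\chi(u))(dx+i\,dy)$. Then $v=0$, $s=\pm2\chi'du$ and $de_a\wedge du=0$. So ${\cal E}_a=-2s_aC$, and (\ref{pure}) reduces to
\begin{equation}
2R_{uu}=H_{xx}+H_{yy}=-8c_2\,\chi'^2 .
\end{equation}
The departure from GR is of second order in $\chi$, which is why the weak field calculation does not see it.

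\section{Chiral matter in curved space}

By (\ref{dirac}), the Dirac equation for a particle of mass $m_0$ takes the form
\begin{equation}\label{bare}
i\gamma^a{e^\mu}_a\,\partial_\mu\psi-m_0\psi=0
\end{equation}
exactly when the vierbein is neutral. The spin connection itself does not vanish. Only its contraction with the Dirac matrices does. One can also simplify the connection by general linear changes of the spinor basis \cite{AR}, but these do not preserve the matrices $\gamma^a$. In (\ref{bare}) they are the constant matrices of flat space. Results \ref{r:exist}, \ref{r:kerr} and \ref{r:generic} now give the following.

\begin{result}\label{r:dirac}
In each spacetime of Result \ref{r:exist}, near each point of an open dense set, a local Lorentz transformation brings the Dirac equation to the form (\ref{bare}). For the Kerr--Newman metric, (\ref{KN}) is such a transformation. In a generic vacuum spacetime there is none on any open set.
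\end{result}

\section{Conclusion}

Einstein's recovery of the gravitational field law holds exactly for algebraically special vacuum spacetimes, and it fails for a generic one. The positive half rests on the pair of spinors (\ref{frame}). The negative half rests on the constraints (\ref{Q1}) and (\ref{Q2}), which have no linear terms and so do not appear in the weak field limit.

These results have definite limits. The existence theorem is local, and for twisting rays with $\Psi_2\ne0$ it assumes analyticity. The Kerr--Newman vierbein has a string, and nothing is claimed about its stability. The polynomial ${\cal P}$ is shown to exist but is not computed, so the type I metrics that admit a neutral vierbein remain unclassified. Finally, Result \ref{r:generic} concerns Einstein's condition $\varphi_\mu=0$, and it does not exclude Ricci-flat solutions with $\varphi_\mu\neq0$.

\end{document}
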